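\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key-Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\title{On the identity $x^n=0$ and on the finite basis problem\\
for nil algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We study the least $n$ for which some variety of associative algebras
over a field of odd characteristic $p$ satisfies $x^n=0$ and has no
finite basis of identities. This number was known to lie between $p$
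and $2p$. We prove that it equals $6$ for $p=3$, and that it is always
less than $p+3\sqrt{2p}+6$. For varieties in which the triple
commutators generate a nilpotent ideal, the excess over $p$ has exact
order $\sqrt p$. The main tool is the description, used by Feigin and
Shoikhet, of the free algebra modulo triple commutators by even
differential forms.
\end{abstract}

\section*{Introduction}
Let $K$ be a field. An identity of associative $K$-algebras is called
{\it Specht} if every variety which satisfies it is finitely based. In
characteristic $0$ all identities are Specht, by Kemer's theorem
\cite{Ke}. In characteristic $p>0$ this is false, as was shown by
Belov, Grishin and Shchigolev \cite{B,G,S}; see \cite{D} for a survey.

The identities $x^n=0$ measure how early the failure occurs. For $n<p$
such an identity forces nilpotency, so it is Specht. For large $n$ it
is not. The problem is to find the number
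$$
\nu(K)=\min\{n:\ \text{the identity $x^n=0$ is not Specht over $K$}\}.
$$
Gupta and Krasilnikov proved that $\nu\le6$ for $p=2$ \cite{GK}, and
Aladova and Krasilnikov proved that $\nu\le2p$ for odd $p$ \cite{AK}.
In the other direction, Kireeva, Krasilnikov and Shchigolev recently
showed that $x^3=0$ is always Specht \cite{KKS}. As far as we know,
these are the best previous bounds, and $\nu(K)$ was not known for any
field. In characteristic $3$ the candidates were $4$, $5$ and $6$.

Let $F$ be the free associative algebra without unit on
$x_1,x_2,\dots$, let $F^1=K\oplus F$, and let $I$ be the ideal
generated by all triple commutators $[[a,b],c]$. We say that a variety
is {\it $I$-nilpotent} if all elements of some power of $I$ are
identities of it. We prove the following.

\begin{theorem}
Let $K$ be any field of characteristic $p>2$.
\begin{itemize}
\item[(i)] If $p=3$, the identity $x^5=0$ is Specht. Hence $\nu(K)=6$.
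\item[(ii)] If $p\ge29$, and $k$ is the least positive integer with
$k(k-1)\ge2p$, then some $I$-nilpotent variety satisfying $x^{p+3k}=0$
is not finitely based. Here $p+3k<p+3\sqrt{2p}+6<2p$.
\item[(iii)] If $n\le p+\max(2,\sqrt{p-2})$, every $I$-nilpotent
variety satisfying $x^n=0$ is finitely based.
\end{itemize}
\end{theorem}

So the bound $2p$ is exact in characteristic $3$, whereas
$\nu(K)/p\to1$ as $p\to\infty$. For $p\ge5$ we do not find the exact
value of $\nu(K)$, and we cannot remove the word ``$I$-nilpotent'' from
(iii). The case $p=2$ is not treated.

Our starting point is the paper of Feigin and Shoikhet \cite{FS}. They
identify $F^1/I$ with the even differential forms under a deformed
product, and they study the consecutive quotients of a commutator
filtration through the action of derivations. Derivations with values
in $I$ act trivially on the quotients considered there. We let the same
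derivations act on the quotients $I^q/I^{q+1}$, and find that on
leading terms they are operators of multiplication by forms.

It is useful to picture an element of $I^q$ as a word with $q$ triple
commutators, separated by $q+1$ slots which are filled with forms. If
$x^n=0$ and $n<2p$, then, up to nilpotents, some slots are empty and
all the others carry the same variables. A suitable derivation
multiplies the word by a form times the number $r$ of runs of non-empty
slots. This gives the finite basis property as long as $r<p$. The runs
themselves behave like elements of a nil algebra of index $n-p$. A
non-zero product in such an algebra can have about $(n-p)^2$ factors,
which explains the term $\sqrt p$.

The paper is organized as follows:

In Section 1 we recall the algebra of forms, and check directly that
$x^5=0$ makes $I$ nilpotent in characteristic $3$;

In Section 2 we describe the action of derivations, and deduce (i) and
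(iii) from a Key-Lemma, which is proved in Section 3;

In Section 4 we construct the variety in (ii) and give examples.

\section{Triple commutators and the identity $x^n=0$}
From now on $p$ is odd.

\subsection{Even forms}
Let $\Omega$ be the commutative algebra of even polynomial differential
forms in $x_1,x_2,\dots$, and let $\m\subset\Omega$ be the ideal of
forms without constant term. The product
\begin{equation}\label{star}
a*b=ab+\tfrac12\,da\,db
\end{equation}
is associative. Closed forms are central for it, and $a*b-b*a=da\,db$.
Put $B=F^1/I$. Let $H$ be the span of the elements $[[a_1,a_2],a_3]$,
where the $a_i$ are monomials of degree $1$ or $2$. The next statement
is in \cite[Section 2.1]{FS} for $K=\mathbb C$.

\begin{lemma}
The ideal $I$ is generated by $H$, and $x_i\mapsto x_i$ defines an
isomorphism $B\to(\Omega,*)$.
\end{lemma}
\begin{proof}
The map is well defined, since commutators are central in $(\Omega,*)$.
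Modulo the ideal generated by $H$, the commutators of variables are
central, and the expansion of $[[xx',y],z]$ gives
$[x,z][x',y]+[x,y][x',z]=0$. So the quotient of $F^1$ by this ideal is
spanned by the ordered monomials multiplied by
$[x_{i_1},x_{i_2}]\cdots[x_{i_{2j-1}},x_{i_{2j}}]$ with
$i_1<\dots<i_{2j}$. The images of these elements are
$x^\alpha dx_{i_1}\cdots dx_{i_{2j}}$ plus forms of higher degree, so
they form a basis of $\Omega$.
\end{proof}

We write $\cc$ for the commutator ideal, both in $F^1$ and in $B$. The
graded algebra associated with the powers of $\cc$ in $B$ is $\Omega$
with its usual product.

\subsection{Two classical facts}
Let $S_n(a_1,\dots,a_n)=\sum_\sigma a_{\sigma(1)}\cdots a_{\sigma(n)}$,
and let $J_n\subset F$ be the ideal generated by the values of $S_n$.
Over any field, $x^n=0$ implies $S_n=0$. We fix the numbers
$$
m=\max(2,\lfloor\sqrt{p-2}\rfloor),\qquad
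d=3\ \text{ if $m=2$},\qquad d=m^2\ \text{ if $m>2$}.
$$
Then $m<p$ and $d\le p$. Part (i) below is due to Higman \cite{H2}, and
part (ii) to Razmyslov \cite{R}. We recall the proofs in order to
control the characteristic.

\begin{lemma}
\begin{itemize}
\item[(i)] If $n\ge2$ is not divisible by $p$, then
$J_{n-1}^3\subset J_n$.
\item[(ii)] The monomial $x_1\cdots x_d$ is a linear combination of
elements $g\,S_m(w_1,\dots,w_m)\,h$, where $g,h,w_i$ are monomials
which together contain each of $x_1,\dots,x_d$ once, and only $g$ and
$h$ may be empty.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $f(x,y)=\sum_{i=0}^{n-1}x^iyx^{n-1-i}$. Then
$$
\sum_{j=0}^{n-1}f(x,zy^j)\,y^{n-1-j}
=n\,x^{n-1}zy^{n-1}+\sum_{i=0}^{n-2}x^iz\,f(y,x^{n-1-i}).
$$
Complete linearization in $x$ and $y$ shows that
$S_{n-1}(x_1,\dots)\,z\,S_{n-1}(y_1,\dots)\in J_n$.

(ii) For $m=2$ we have $2abc=S_2(a,b)c-bS_2(a,c)+S_2(a,bc)$. Let $m>2$,
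and let $G$ be the symmetric group on $\{0,\dots,d\}$. Define a linear
map $\varphi\colon K[G]\to F$ by sending a full cycle
$(0\,i_1\dots i_d)$ to $x_{i_1}\cdots x_{i_d}$, and the other
permutations to $0$. Take $\sigma\in G$, and let $\tau$ run over the
permutations of a subset of size $m+1$. The full cycles among the
$\sigma\tau$, if there are any, are obtained by cutting $\sigma$ at this
subset into $m+1$ strings and joining the strings in all cyclic orders.
So $\varphi(\sum_\tau\sigma\tau)$ is zero or has the required form. The
same holds up to sign for $\sum_\tau\mathrm{sgn}(\tau)\sigma\tau$, since
all full cycles have the same sign. These sums span a two-sided ideal.
It is all of $K[G]$, because $p>d+1$ and every Young diagram with
$m^2+1$ boxes has a row or a column of length at least $m+1$.
\end{proof}

\subsection{The case $p=3$}
\begin{lemma}
If $p=3$, then $I^{18}\subset J_5$.
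\end{lemma}
\begin{proof}
By Lemma 1.2(i), $J_3^9\subset J_5$. We show that $I^2\subset J_3$.
Write commutators in the left-normed way. In characteristic $3$ we have
$S_3(a,b,c)=[a,b,c]+[a,c,b]$. So modulo $J_3$ the commutator $[a,b,c]$
is skew-symmetric in all arguments, and hence so is $[a,b,c,e]$. Then
$$
[a,b,c,e]=[c,e,[a,b]]=[c,e,a,b]-[c,e,b,a]=2[a,b,c,e],
$$
so $[a,b,c,e]\in J_3$. Finally, in any ring a product of two triple
commutators lies in the ideal generated by the commutators of length
four. This is a lemma of Latyshev; see \cite[Section 1]{DK}.
\end{proof}

\section{Derivations and the quotients $I^q/I^{q+1}$}
In this Section and the next one, $n=p+m$.

\subsection{Words and slots}
Put $T_q=B\otimes H\otimes B\otimes\dots\otimes H\otimes B$, with $q$
factors $H$. The factors $B$ are called {\it slots} and are numbered
$0,\dots,q$. By Lemma 1.1, multiplication maps $T_q$ onto
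$I^q/I^{q+1}$, where $I^0=F^1$. Filter $T_q$ by the total power of
$\cc$ in the slots. This filtration is finite in each degree. The
associated graded space is
$$
P_q=\Omega\otimes H\otimes\Omega\otimes\dots\otimes H\otimes\Omega.
$$
It is a module over the commutative algebra
$R_q=\Omega^{\otimes(q+1)}$. For $a\in\Omega$, let $a^{(i)}\in R_q$ be
$a$ placed in the slot $i$, and put $\delta_i(a)=a^{(i)}-a^{(i-1)}$.
Concatenation makes $P=\bigoplus P_q$ an algebra. Let $P^+$ be its part
of positive degree.

\subsection{The action of derivations}
Let $y,z,w$ be variables, and let $c,c'$ be commutators of variables.
Define derivations of $F$ by their values on all variables $x$:
\begin{equation}\label{der}
D(x)=[[x,y],z]\,w,\qquad D'(x)=[x,c]\,c'.
\end{equation}
They map $F$ into $I$, so they act on $I^q/I^{q+1}$.

\begin{lemma}
The operators $D$ and $D'$ lift to $T_q$ in such a way that on leading
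terms they are the multiplications by
$$
\theta=\sum_{i=1}^q\delta_i(y)\,\delta_i(z)\,w^{(i)}
\qquad\text{and}\qquad
\theta'=\sum_{i=1}^q\delta_i(c)\,c'^{(i)}.
$$
\end{lemma}
\begin{proof}
Differentiating a slot gives an element of $I^{q+1}$, so only the
factors from $H$ matter. Put $\mathcal J=\cc I+I\cc$. It is enough to
prove that for $h=[[a_1,a_2],a_3]\in H$
$$
D(h)\equiv[[h,y],z]\,w\pmod{\mathcal J},\qquad
D'(h)\equiv[h,c]\,c'\pmod{I^2}.
$$
The second congruence holds because $x\mapsto[x,c]$ is an inner
derivation with values in $I$, and $c'$ is central modulo $I$.

Let $D_1$ be the derivation $x\mapsto[[x,y],z]$. Moving $w$ to the
right, we get $D(h)\equiv D_1(h)w$ modulo $I\cc$. For variables $x,x'$,
$$
[[xx',y],z]-D_1(xx')=[x,y][x',z]+[x,z][x',y].
$$
By the Leibniz rule, $[[h,y],z]-D_1(h)$ is therefore a sum of triple
commutators of two kinds. In the first kind, one entry is a product
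$c_1c_2$ of commutators. Such a term is in $\mathcal J$, since
$[c_1c_2,a]=c_1[c_2,a]+[c_1,a]c_2$. In the second kind, two entries are
commutators $c_1,c_2$. Such a term lies in $[I,\cc]\subset\mathcal J$,
by the Jacobi identity $[[c_1,c_2],a]=[[c_1,a],c_2]+[c_1,[c_2,a]]$.
\end{proof}

\subsection{A chain condition}
We use the method of Cohen \cite{C}. Call an $\Omega$-module with a
compatible action of the permutations of the variables {\it finite} if
it is generated by the orbits of finitely many elements, each depending
on finitely many variables.

\begin{lemma}
In a finite module, the ascending chain condition holds for the
subspaces which are stable under permutations and under multiplication
by all the elements $yzw$ and $cc'$ as above.
\end{lemma}
\begin{proof}
The module is a quotient of a finite sum of modules with bases
$x^\alpha dx_S\otimes(i_1,\dots,i_e)$, where $e$ is fixed and the $i_l$
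are distinct. Consider one of these. Encode a basis element by the
sequence whose $j$-th term records $\alpha_j$, whether $j\in S$, and
the set of $l$ with $i_l=j$. Order the terms lexicographically, and
compare two sequences at the last place where they differ. This is a
well-ordering. It is preserved by increasing renamings of the variables.
It is also preserved by multiplication by a monomial form, on the basis
elements which that form does not kill.

A strictly ascending chain gives basis elements $\mu_1,\mu_2,\dots$ such
that $\mu_j$ is a leading term for the $j$-th subspace and for no
earlier one. Passing to a subsequence, we may assume that $|\alpha|$ is
constant modulo $3$, and $|S|$ modulo $4$. By Higman's lemma on words
\cite{H1}, for some $i<j$ the element $\pm\mu_j$ is obtained from
$\mu_i$ by an increasing renaming and multiplication by a monomial form.
This form is a product of elements $yzw$ and $cc'$. So $\mu_j$ is a
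leading term for the $i$-th subspace, a contradiction.
\end{proof}

\subsection{The finite basis theorem}
\begin{theorem}
The $T$-ideals of $F$ which contain $x^{p+m}$ and a fixed power of $I$
satisfy the ascending chain condition.
\end{theorem}
A power of $I$ is finitely generated as a $T$-ideal. So this gives
part (iii) of the Theorem in the Introduction. Together with Lemma 1.3
it shows that $x^5=0$ is Specht for $p=3$. Since $x^6=0$ is not Specht
in this case \cite{AK}, part (i) follows.

Let $\A$ be the quotient of $P$ by the ideal generated by the values of
$S_n$ on $P^+$. Let $\mathfrak a\subset R_q$ be the ideal of those $f$
for which $fP_q$ vanishes in $\A$. Denote by $\m_i$ and $\dd_{ij}$ the
ideals of $R_q$ generated by the elements $a^{(i)}$, respectively
$a^{(i)}-a^{(j)}$, with $a\in\m$. For $\Sigma\subset\{0,\dots,q\}$ put
$$
\p_\Sigma=\sum_{i\notin\Sigma}\m_i+\sum_{i,j\in\Sigma}\dd_{ij}.
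$$
Then $R_q/\p_\Sigma=\Omega$, unless $\Sigma$ is empty, when the quotient
is $K$. A {\it run} of $\Sigma$ is a maximal set of consecutive integers
in it. Call $\Sigma$ {\it good} if it contains $0$ or $q$, or if it has
fewer than $p$ runs.

\begin{klemma}
The ideal $\mathfrak a$ contains a finite product of ideals $\p_\Sigma$,
possibly with repetitions, in which all the sets $\Sigma$ are good.
\end{klemma}
We postpone the proof to Section 3 and deduce the Theorem.

\subsubsection{}
First we pass to homogeneous ideals, since $K$ may be finite. For a
$T$-ideal $Y$ as in the Theorem, let $\overline Y$ be the span of the
lowest homogeneous components of its elements. This is an ideal. It
contains $J_n$ and the given power of $I$, and it is stable under
permutations. It is stable under $D$, as one sees by applying the
endomorphism $x\mapsto x+D(x)$, and likewise under $D'$.

Suppose that $Y\subset Y'$ and $\overline Y=\overline{Y'}$. Then we can
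raise the lowest degree of any $f\in Y'$ as far as we like by
subtracting elements of $Y$. Setting the other variables equal to zero,
we can do so using only the variables of $f$. A finitely generated
algebra with the identity $x^n=0$ is nilpotent (see \cite{DF}), so
$f\in Y$. Thus it suffices to prove the chain condition for the ideals
$\overline Y$.

\subsubsection{}
Let $Y_q\subset T_q$ be the preimage of the image of
$\overline Y\cap I^q$ in $I^q/I^{q+1}$, and let $\ini Y_q\subset P_q$ be
the span of its leading terms. Only finitely many $q$ matter, so it is
enough to show that the spaces $\ini Y_q$ stabilize for each $q$.

The sum $\bigoplus_q\ini Y_q$ is an ideal of $P$ and contains the values
of $S_n$ on $P^+$. Hence $\ini Y_q\supset\mathfrak aP_q$. The space
$\ini Y_q$ is stable under permutations, under multiplication in the
slots $0$ and $q$, and, by Lemma 2.2, under multiplication by all
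$\theta$ and $\theta'$.

By the Key-Lemma, $M=P_q/\mathfrak aP_q$ has a finite filtration
$$
M\supset\p_{\Sigma_1}M\supset\p_{\Sigma_1}\p_{\Sigma_2}M\supset\dots
\supset0
$$
with good sets $\Sigma_i$. Each quotient is a module over some
$R_q/\p_\Sigma$, hence over $\Omega$. It is finite, because $P_q$ and
the ideals $\p_\Sigma$ are generated by finitely many orbits. We claim
that the subspace of this quotient induced by $\ini Y_q$ is stable under
all $yzw$ and $cc'$.

If $\Sigma$ is empty, these elements act by zero. If $\Sigma$ contains
$0$ or $q$, we multiply in that slot. Otherwise $\Sigma$ has $r$ runs,
with $0<r<p$. Modulo $\p_\Sigma$, the $i$-th term of $\theta$ or
$\theta'$ survives only if $i\in\Sigma$ and $i-1\notin\Sigma$. Therefore
\begin{equation}\label{runs}
\theta\equiv r\cdot yzw,\qquad\theta'\equiv r\cdot cc'
\pmod{\p_\Sigma}.
\end{equation}
Since $r\ne0$ in $K$, the claim follows. By Lemma 2.3 the induced
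subspaces stabilize in every quotient, and hence so does $\ini Y_q$.
\qed

\section{A proof of the Key-Lemma}
Let $\A^+$ be the image of $P^+$. We use only that $S_n=0$ in $\A^+$ and
that the elements of $\m$ commute with each other.

\subsection{Two slots}
The algebra $\Omega\otimes\Omega$ acts on $\A^+$ by the left and right
multiplications $L_a$ and $R_a$. Let $\m_L$, $\m_R$, $\dd$ be its ideals
generated by the elements $L_a$, $R_a$, $L_a-R_a$ with $a\in\m$.

\begin{lemma}
The ideal $\m_L^n\m_R^n\dd^n$ annihilates $\A^+$.
\end{lemma}
\begin{proof}
For $a_1,\dots,a_{n-1}\in\m$, the identity $S_n(f,a_1,\dots,a_{n-1})=0$
says that the operator
$$
\sum_{S\subset\{1,\dots,n-1\}}|S|!\,(n-1-|S|)!\
\prod_{l\in S}L_{a_l}\prod_{l\notin S}R_{a_l}
$$
is zero. Replace $a_1$ by $b_1a_1$, and subtract the original operator
multiplied by $L_{b_1}$. What remains is $R_{b_1}-L_{b_1}$ times the sum
of the terms with $1\notin S$. If we use $R_{b_1}$ instead, we isolate
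the terms with $1\in S$. Doing this for every index, we find that each
single term vanishes after multiplication by
$\prod_l(L_{b_l}-R_{b_l})$. The terms with $|S|=p-1$ have the non-zero
coefficient $(p-1)!\,m!$.
\end{proof}

\subsection{Products of runs}
Put $\U_s=\{u\in\A^+:\m^su=0\}$ and $\V_s=\{v\in\A^+:v\m^s=0\}$. Then
$\m\,\U_s\subset\U_{s-1}$ and $\V_s\m\subset\V_{s-1}$.

\begin{lemma}
For some $N$ we have $(\U_n\m^N\V_n)^d=0$.
\end{lemma}
\begin{proof}
We prove by induction on $e$ that there is a number $N(e)$ with the
following property. If $\ell_i=u_ib_iv_i$, where $u_i\in\U_{s_i}$,
$v_i\in\V_{t_i}$, $b_i\in\m^{N(e)}$ and $\sum_i(s_i+t_i)\le e$, then
$\ell_1\cdots\ell_d=0$. This is clear for $e<2d$, since
$\U_0=\V_0=0$. For the inductive step put $N_0=\max(N(e-1),e)$ and
$N(e)=2N_0+p$.

By Lemma 1.2(ii) it suffices to prove that
$g\,S_m(w_1,\dots,w_m)\,h=0$, where $g,h,w_j$ are words in the $\ell_i$
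which together use each of them once. Let $w_1$ begin with $\ell_i$. By
linearity we may assume that $b_i=b'y_1\cdots y_pb''$, with
$b',b''\in\m^{N_0}$ and $y_l\in\m$. Write $w_1=u\,y_1\cdots y_p\,v$,
where $u=u_ib'$ and $v$ begins with $b''v_i$. As $n=p+m$, we have
\begin{multline*}
g\,S_n(u,\,y_pv,\,y_1,\dots,y_{p-1},w_2,\dots,w_m)\,h\\
-y_p\,g\,S_n(u,\,v,\,y_1,\dots,y_{p-1},w_2,\dots,w_m)\,h=0.
\end{multline*}
Expand this, and look at the order of the factors other than the $y_l$.
A term is zero if $u$ is followed by some $w_j$ or by a non-empty $h$,
because $b'\,\U_e=0$. Similarly, it is zero if $v$ is preceded by some
$w_j$ or by a non-empty $g$. Two cases remain.

In the first case $v$ comes first, $u$ comes last, and $g,h$ are empty.
These terms cancel between the two sums, since $y_p$ commutes with the
other $y_l$.

In the second case $u$ is followed by $v$. Such a term is a product of
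$d$ elements $u_jbv_j$ with $b\in\m^{N_0}$, and with those $y_l$ which
are not between $u$ and $v$ inserted between these elements or at the
ends. An inserted $y_l$ can be absorbed in an adjacent $u_j$ or $v_j$.
This lowers $\sum(s_j+t_j)$, so the term is zero by induction. Only the
terms of the first sum with all the $y_l$ between $u$ and $v$ are left.
They add up to $(p-1)!\,g\,S_m(w_1,\dots,w_m)\,h$.
\end{proof}

\subsection{}
Apply Lemma 3.1 to the part of a word lying between two slots $i<j$. We
get
\begin{equation}\label{pair}
\m_i^n\m_j^n\dd_{ij}^n\subset\mathfrak a.
\end{equation}
Lemma 3.1 also shows that $\m_R^n\dd^n\A^+\subset\U_n$ and
$\m_L^n\dd^n\A^+\subset\V_n$. If $\Sigma$ is not good, then it has at
least $p\ge d$ runs, and there are indices
$$
0=i_0<j_1<i_1<\dots<j_d<i_d=q,\qquad j_l\in\Sigma,\quad i_l\notin\Sigma.
$$
Cut a word at these slots into $2d$ pieces. Lemma 3.2 gives
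\begin{equation}\label{bad}
\prod_{l=1}^d\dd_{i_{l-1}j_l}^n\,\m_{j_l}^{2n+N}\,\dd_{j_li_l}^n
\subset\mathfrak a.
\end{equation}

Suppose now that the Key-Lemma is false. Call the ideals $\m_i$ and
$\dd_{ij}$ {\it basic}. Consider the finitely many sums of $\mathfrak a$
with some basic ideals. Let $\mathfrak q$ be maximal among those sums
which contain no product of ideals $\p_\Sigma$ with good $\Sigma$. If
$\mathfrak q$ contains a product of basic ideals $\mathfrak b_l$, then
it contains one of them. Indeed, otherwise each
$\mathfrak q+\mathfrak b_l$ contains a product of good $\p_\Sigma$, and
so does $\mathfrak q\supset\prod_l(\mathfrak q+\mathfrak b_l)$.

Put $\Sigma=\{j:\m_j\not\subset\mathfrak q\}$. By (\ref{pair}) we have
$\p_\Sigma\subset\mathfrak q$, so $\Sigma$ is not good. By (\ref{bad}),
$\mathfrak q$ contains $\m_j$ or $\dd_{ij}$ for some $j\in\Sigma$ and
$i\notin\Sigma$. Since $\m_j\subset\m_i+\dd_{ij}$, in both cases
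$\m_j\subset\mathfrak q$. This contradiction proves the Key-Lemma. \qed

\section{An infinite independent system modulo $x^{p+3k}=0$}
\subsection{The Theorem}
Suppose that $k(k-1)\ge2p$ and $3k\le p$. For $p\ge29$ the number $k$
from the Introduction satisfies this, since $k<\sqrt{2p}+2$. Choose
integers $a_1,\dots,a_k$ with sum $p$ such that $0\le a_i\le k-i$ and
$a_1\ge1$. Put $\kappa(x,y)=x^{p-1}[x,y]y^{p-1}$ and
\begin{align*}
u_0&=[x_3,[x_1,y_1]],&u&=[[x_3,x_1],y_1],\\
v_0&=[y_3,[x_2,y_2]],&v&=[[y_3,x_2],y_2].
\end{align*}
For $j\ge3$ define
$$
f_j=u_0\,\kappa(x_3,y_3)\cdots\kappa(x_j,y_j)\,v_0\,
(uv)^{a_1-1}z_1(uv)^{a_2}z_2\cdots z_{k-1}(uv)^{a_k}.
$$

\begin{theorem}
For every $N\ge3$, the identity $f_N=0$ does not follow from
$x^{p+3k}=0$, $I^{2p+1}=0$ and the identities $f_j=0$ with $j\ne N$.
\end{theorem}
This implies part (ii) of the Theorem in the Introduction. The use of
products of the $\kappa(x_i,y_i)$, protected by $p$ pairs of triple
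commutators, comes from \cite{B,G,S}. The choice of the commutators
follows \cite{AK}. What we add is the separating variables $z_i$ and the
algebra below. Their pattern is suggested by the monomial in Kuzmin's
quadratic lower bound for the nilpotency of nil algebras; see \cite{DF}.

\subsection{The algebra $\G$}
Let $\Lambda$ be the algebra of all differential forms on
$K[\xi_1,\dots,\xi_{2N}]/(\xi_1^p,\dots,\xi_{2N}^p)$. Let $E$ be its
even part with the product (\ref{star}), and let $E_+$ consist of the
forms without constant term. The powers of a single $X\in E$ are the
same for both products. We have $X^p\in K$, and $X^p=0$ for $X\in E_+$.

Let $C$ be the quotient of $K[t_1,\dots,t_k]$ by the elementary
symmetric polynomials. The monomials with exponent of $t_i$ at most
$k-i$ form a basis of $C$, and $t^a=\prod t_i^{a_i}$ is one of them.
Consider the algebra of $2\times2$ matrices, with indices $0,1$,
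$$
\mathcal B=\begin{pmatrix}tE[t]&tE[t]\\ E[t]&E_+\oplus tE[t]
\end{pmatrix}.
$$
Let $\G\subset M_k(M_2(E\otimes C))$ be the algebra generated by the
block diagonal matrices $\mathrm{diag}(b(t_1),\dots,b(t_k))$ with
$b\in\mathcal B$, and by the matrix $\sigma$ which has $e_{00}$ in each
block $(i,i+1)$ and zeros elsewhere.

\begin{lemma}
The algebra $\G$ satisfies $x^{p+3k}=0$.
\end{lemma}
\begin{proof}
Put $\gamma=\left(\begin{smallmatrix}0&1\\1/2&0\end{smallmatrix}\right)$.
The map $\rho(X)=X\cdot1+dX\cdot\gamma$ is an embedding of algebras
$E\to M_2(\Lambda)$. We apply it to matrices entrywise. The gain is that
even forms are central scalars in $M_2(\Lambda)$.

Let $b$ be a $2\times2$ matrix of even forms, and let $\chi$ be its
characteristic polynomial for the usual product. We claim that
\begin{equation}\label{cube}
\chi(\rho(b))^3=0.
\end{equation}
Let $b'$ and $\eta$ be the traceless parts of $b$ and $db$. Put
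$\alpha=\tr db$ and $\beta=\tr(b'\eta)$; these are odd forms. The
Cayley--Hamilton identity and its polarization give
$$
\chi(\rho(b))=A+Q,\qquad A=(\alpha b'+\beta)\otimes\gamma,\qquad
Q=\tfrac12\eta^2\otimes1.
$$
We have $A^2=0$. Any product of five entries of $db$ is zero, so the
terms of $(A+Q)^3$ with two or three factors $Q$ vanish. There remains
$AQA=\frac14\alpha\beta\,[b',\eta^2]\otimes1$. If
$\eta=\left(\begin{smallmatrix}h&e\\f&-h\end{smallmatrix}\right)$, then
$\eta^2=\left(\begin{smallmatrix}ef&2he\\2fh&-ef\end{smallmatrix}\right)$
and $\beta\eta^2=2hef\cdot b'$. This commutes with $b'$, which proves
(\ref{cube}).

An element $x\in\G$ is block upper triangular, with diagonal blocks
$b(t_i)$ for some $b\in\mathcal B$. Let $\chi_t$ be the characteristic
polynomial of $b(t)$. By (\ref{cube}), the $i$-th diagonal block of
$\chi_{t_i}(\rho(x))^3$ is zero. Hence
$\prod_i\chi_{t_i}(\rho(x))^3=0$. The polynomial
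$\prod_i\chi_{t_i}(z)$ is symmetric in the $t_i$, so over $C$ it equals
$\chi_0(z)^k=z^k(z-X)^k$, where $X\in E_+$ is the $(1,1)$ entry of
$b(0)$. Since $3k\le p$, we conclude that
$$
0=\rho(x)^{3k}(\rho(x)-X)^p=\rho(x)^{3k}(\rho(x)^p-X^p)=\rho(x)^{p+3k}.
\qedhere
$$
\end{proof}

\subsection{Products of the forms $\kappa$}
For $X,Y\in E_+$, the value of $\kappa$ in $E$ is the closed form
$X^{p-1}dX\cdot Y^{p-1}dY$. For $\omega\in\Lambda$, let $\int\omega$ be
the coefficient of $\prod_{i=1}^{2N}\xi_i^{p-1}d\xi_i$ in $\omega$.

\begin{lemma}
If $j\ne N$ and $X_i,Y_i\in E_+$, then
$\int\prod_{i=1}^j\kappa(X_i,Y_i)=0$.
\end{lemma}
\begin{proof}
The map $X\mapsto X^{p-1}dX$ is additive modulo exact forms, since its
defect is the differential of the integral polynomial
$((X+Y)^p-X^p-Y^p)/p$. It vanishes on monomial forms of positive degree.
So, modulo exact forms, $X^{p-1}dX$ is a closed $1$-form, and our
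product is a form of degree $2j$. The functional $\int$ kills exact
forms and all forms of degree different from $2N$.
\end{proof}

\subsection{The proof of the Theorem}
The algebra $\G$ has two gradings. The {\it height} of the block
$(i,i')$ is $i'-i$. The {\it weight} is defined by giving the $t_i$
weight $2$, $e_{01}$ weight $-1$, and $e_{10}$ weight $1$. Only
non-negative heights and weights occur. The part of weight $0$ is the
direct product of the algebras $E_+e_{11}$ and $\sigma K[\sigma]$. So
the values of triple commutators have no component of weight $0$.

For $x\in\G$, take the $(0,0)$ entry of the block $(1,k)$, take the
coefficient of $t^a$ in it, and apply $\int$. Call the result
$\lambda(x)$. The functional $\lambda$ depends only on the component of
weight $2p$ and height $k-1$. In particular, it kills the values of
$I^{2p+1}$. In view of Lemma 4.2, it remains to prove that
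$\lambda(gf_jh)=0$ for $j\ne N$, for all values of the variables and all
$g,h\in K\oplus\G$, and that $\lambda(f_N)$ can be non-zero.

The polynomial $f_j$ has $2p$ factors $u_0,v_0,u,v$. So only their
components of weight $1$ contribute to $\lambda(gf_jh)$, and only the
components of weight $0$ of all other factors. Components of weight $1$
interchange the indices $0$ and $1$, and those of weight $0$ preserve
them. Hence $g$, $h$ and the $z_i$ stand at the index $0$, and the
factors $\kappa$ stand at the index $1$. Each $z_i$ then has height at
least $1$. So each $z_i$ contributes a scalar multiple of $\sigma$, all
the other factors contribute with height $0$, and $g,h$ contribute
scalars.

Let $X_ie_{11}$ and $Y_ie_{11}$ be the components of weight $0$ and
height $0$ of $x_i$ and $y_i$. For a component of weight $1$ and height
$0$, call the coefficient of $te_{01}$ its upper entry, and the
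coefficient of $e_{10}$ its lower entry. Let $\bar u_0,\bar u$ be the
upper entries of $u_0,u$, and let $\bar v_0,\bar v$ be the lower entries
of $v_0,v$. We have shown that $\lambda(gf_jh)$ is a scalar multiple of
\begin{equation}\label{value}
\int\omega\cdot\bigl(\bar u_0*\bar v_0*(\bar u*\bar v)^{p-1}\bigr),
\qquad\omega=\prod_{i=3}^j\kappa(X_i,Y_i).
\end{equation}
Here we used that $\omega$ is closed, hence central in $E$.

The form $\omega$ annihilates the differential ideal generated by $X_3$
and $Y_3$. Let $U$ be the upper entry of $x_3$, and $V$ the lower entry
of $y_3$. In a monomial, the upper entry is supplied by the first letter
and the lower entry by the last letter. So modulo this ideal
\begin{align*}
\bar u_0&\equiv dX_1dY_1\cdot U,&\bar u&\equiv U*X_1*Y_1,\\
\bar v_0&\equiv-dX_2dY_2\cdot V,&\bar v&\equiv Y_2*X_2*V.
\end{align*}
In the presence of the factor $dX_1dY_1dX_2dY_2$, the elements
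$X_1,Y_1,X_2,Y_2$ can be treated as closed forms. Therefore
(\ref{value}) equals
$$
-(U*V)^p\int\prod_{i=1}^j\kappa(X_i,Y_i),\qquad(U*V)^p\in K.
$$
By Lemma 4.3 this is zero for $j\ne N$.

For $j=N$ take $g=h=1$ and $z_i=\sigma$. Let $x_i$ and $y_i$ come from
the elements $\xi_{2i-1}e_{11}$ and $\xi_{2i}e_{11}$ of $\mathcal B$,
with $te_{01}$ added to $x_3$ and $e_{10}$ added to $y_3$. Then
$U=V=1$, and $\lambda(f_N)=-1$. \qed

\subsection{Examples}
\begin{example}
In the computation above, the slots between $u$ and $v$ are non-empty
and the other slots are empty. There are exactly $p$ runs. This is the
first case in which the operators (\ref{runs}) can vanish.
\end{example}

\begin{example}
For $p=29$ we have $k=9$, so $\nu\le56$, against $2p=58$. For $p=101$ we
have $m=9$ and $k=15$. Every $I$-nilpotent variety with $x^{110}=0$ is
finitely based, and some $I$-nilpotent variety with $x^{146}=0$ is not;
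the previous bound was $202$. For $p=1009$ the three numbers are $1040$,
$1147$ and $2018$.
\end{example}

\begin{example}
Different subsets of $\{f_j\}$ define different varieties. So for
$p\ge29$ there is a continuum of $I$-nilpotent varieties with
$x^{p+3k}=0$, even over $\mathbb F_p$. In contrast, over $\mathbb F_3$
only countably many varieties satisfy $x^5=0$.
\end{example}

\end{document}
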